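\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Div}{div}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\newenvironment{Proof}[1][\unskip]{\begin{trivlist}\item[]{\bf Proof #1. }}{\hspace*{\fill}$\blacksquare$\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Exact strain solitons in three-dimensional elastic rods}
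\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the longitudinal solitary waves of approximate rod theories exist as exact solutions of three-dimensional nonlinear elastodynamics, in two regimes. For stretched rods of arbitrary cross-section and anisotropy, they exist when the tangent modulus lies below the secant modulus. They are then unique among small solutions and orbitally stable for as long as the motion is smooth and the strain is small. For unstressed isotropic circular rods, they exist when Poisson's ratio lies between $1-\sqrt3$ and $-1/2$. Up to its endpoints, this is the whole range without linear resonance. The proofs use a moving frame, a center manifold reduction without a phase space, an exact first integral, and a Korn-type inequality.
\end{abstract}

\section{Introduction}

Long longitudinal waves in an elastic rod are dispersive, because a rod that is stretched also contracts sideways. The balance of this dispersion with nonlinearity has been studied since Nariboli and Sedov \cite{NS} and Ostrovsky and Sutin \cite{OS}. It leads to equations of Korteweg--de Vries and Boussinesq type, whose solitary waves are known as \emph{strain solitons}. We refer to \cite{Por,Sam} for theory and experiments, and to \cite{GKS} for a systematic derivation that includes pre-stretch. Solitary waves have also been found in finite-strain rod models \cite{CN,Dai,Wri} and in second-gradient continua \cite{HGR}, and they are stable in one such model \cite{CS}.

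All of these results concern one-dimensional approximations. Whether the three-dimensional equations have longitudinal solitary waves has, to our knowledge, remained open. Formal expansions cannot decide this. A rod has infinitely many branches of linear waves, and a pulse is expected to radiate if one of them shares its speed. The closest rigorous results are static. Mielke described the small-strain equilibria of prisms \cite{M88} and the necking of a planar strip \cite{M91}, and Chen, Walsh, and Wheeler constructed localized equilibria in anti-plane shear \cite{CWW}. For necking in bars of general cross-section there is an asymptotic theory \cite{AH}.

The equations that we consider are
\begin{equation}\label{e:el}
\rho\,y_{tt}=\Div DW(\nabla y)\quad\text{in } B=\Omega\times\R,\qquad DW(\nabla y)\,n=0\quad\text{on }\partial B,
\end{equation}
for the deformation $y$ of a homogeneous rod with density $\rho$ and stored energy $W$. Let $P(\lambda)$ be the force that holds the rod at the uniform stretch $\lambda$, and suppose that $P'>0$ and $P''\neq0$ at the background state. In outline, we show the following.
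\begin{enumerate}
\item[(i)] If no linear wave resonates with long longitudinal waves, there is exactly one small solitary wave for each speed on one side of the long-wave speed, and none on the other side (Theorem \ref{t:main}).
\item[(ii)] This applies to a stretched rod of any cross-section if $P'(\lambda)<P(\lambda)/\lambda$, provided that the material is stable in the transverse directions and has a Poisson effect (Theorem \ref{t:str}). The standard Blatz--Ko and Mooney--Rivlin models of rubber are examples.
\item[(iii)] The waves in (ii) are orbitally stable in the energy norm, as long as the motion is smooth and its strain stays below a threshold that is independent of the wave (Theorem \ref{t:stab}).
\item[(iv)] Statement (i) also applies to axisymmetric waves on an unstressed isotropic circular rod with Poisson's ratio $1-\sqrt3<\nu<-1/2$. Outside the closure of this interval there is a resonance (Theorem \ref{t:aux}).
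\end{enumerate}
We do not settle the case of unstressed rods with $\nu>-1/2$.

For (i), we factor out the rigid motions of the cross-sections, as in \cite{M88}, and reduce to a scalar convolution equation. We then construct a center manifold in a space of trajectories, following Faye and Scheel \cite{FS} and Chen, Walsh, and Wheeler \cite{CWW}. Their theorems do not cover our system, so we give a complete proof. Anisotropic rods have no reflection symmetry, and we close the homoclinic loop with an exact first integral. Evaluating such an integral on a nonlocal center manifold is a technique from \cite{BS} and \cite[\S4.3]{CBWS}. For (iii) we use the energy--momentum method of Benjamin and Bona \cite{Ben,Bon}; conditional stability results of this kind are known for water waves \cite{M02}.

\paragraph{Outline.} Notation and the non-resonance condition are introduced in \S\ref{s:set}, and (i) is proved in \S\ref{s:ex}. Stretched rods are the subject of \S\ref{s:str} and their stability that of \S\ref{s:stab}. We treat unstressed rods in \S\ref{s:aux} and list open questions in \S\ref{s:dis}.

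\section{The rod: uniform states, moving frames, and resonance}\label{s:set}

Let $\Omega\subset\R^2$ be a bounded, connected, smooth domain. We choose units and origin so that $|\Omega|=1$ and $\int_\Omega x\,dx=0$. Points of $B$ are written $(x,z)$, we identify $x$ with $(x,0)\in\R^3$, and Greek indices take the values $1,2$. We set $B_\zeta=\Omega\times(\zeta-1,\zeta+1)$. The matrix $R=e_2\otimes e_1-e_1\otimes e_2$ generates rotations about the axis.

\subsection{Uniform states}

A uniformly stretched cylinder is again a cylinder, and we take it as the reference configuration. Thus $W$ is smooth near $I$, frame indifferent, and $DW(I)=\sigma e_3\otimes e_3$, where $\sigma$ is the tension. Writing $W(F)$ as a function of $F^TF$ gives
\[
D^2W(I)(H,H)=\sfC(E)+\sigma|He_3|^2,\qquad E=\sym H,
\]
for a quadratic form $\sfC$ on symmetric matrices. We always assume transverse stability:
\begin{equation}\label{e:H1}
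\sfC(E)>0\quad\text{if } E\ne0\text{ and } E_{33}=0 .
\end{equation}
For $\lambda$ near $1$, $W$ then has a local minimizer $F(\lambda)$ on $\{Fe_3=\lambda e_3\}$, smooth in $\lambda$ and unique up to rotations about $e_3$. Let $w(\lambda)=W(F(\lambda))$, so that $w'(1)=\sigma$. We also assume throughout that
\[
Y:=w''(1)>0,\qquad \gamma:=w'''(1)\neq0.
\]
Let $N$ minimize $\sfC$ on $\{E_{33}=1\}$. Then $Y=\sigma+\sfC(N)$, and completing the square gives
\begin{equation}\label{e:q}
q(H):=D^2W(I)(H,H)-Y|He_3|^2=\sfC(E-E_{33}N)+(\sigma-Y)(H_{13}^2+H_{23}^2).
\end{equation}
We write $q(\cdot,\cdot)$ for the associated bilinear form. There is a unique matrix $M$ with
\[
\sym M=N,\qquad Me_3=e_3,\qquad \int_\Omega Mx\cdot Rx\,dx=0,
\]
and $q(M,\cdot)=q(R,\cdot)=0$. For isotropic materials, $M=\mathrm{diag}(-\nu,-\nu,1)$, where $\nu$ is the incremental Poisson ratio.

For a wave speed $c$ we set
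\[
\mu=Y-\rho c^2,\qquad \Phi_\mu(H)=W(I+H)-W(I)-\sigma H_{33}-\tfrac12(Y-\mu)|He_3|^2 .
\]
We may rotate $F(\lambda)$ so that $F'(1)=M$. Since $M$ lies in the kernel of $q=D^2\Phi_0(0)$,
\begin{equation}\label{e:cubic}
\Phi_\mu(tM)=\tfrac12\mu t^2+\tfrac16\gamma t^3+\cO(t^4).
\end{equation}

\subsection{Traveling waves in a moving frame}

The motion $y(x,z-ct)+ct\,e_3$ solves \eqref{e:el} if and only if
\begin{equation}\label{e:tw}
\Div D\Phi_\mu(\nabla y-I)=0\quad\text{in }B,\qquad D\Phi_\mu(\nabla y-I)\,n=0\quad\text{on }\partial B.
\end{equation}
The function $F\mapsto\Phi_\mu(F-I)$ is invariant under $F\mapsto e^{\theta R}F$, and we now remove this symmetry. Let $\bar y(z)$ be the mean of $y(\cdot,z)$. Let $\theta(z)$ be a continuous argument of $\int_\Omega(y_1+iy_2)(x_1-ix_2)\,dx$; we only consider deformations for which this integral does not vanish. Then
\begin{equation}\label{e:frame}
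y=\bar y+e^{\theta R}(x+v),\qquad \int_\Omega v\,dx=0,\qquad\int_\Omega v\cdot Rx\,dx=0 .
\end{equation}
Put $b=e^{-\theta R}\bar y'-e_3$, $\tau=\theta'$, and $U=(b,\tau,v)$. The \emph{strain} of $y$ is
\[
H:=e^{-\theta R}\nabla y-I=LU+\tau Rv\otimes e_3,\qquad LU:=\nabla v+(b+\tau Rx)\otimes e_3 .
\]
A \emph{solitary wave} is a $C^2$ solution of \eqref{e:tw} with $H\not\equiv0$ and $H\to0$ uniformly as $|z|\to\infty$.

From now on, all triples $U$ satisfy the constraints in \eqref{e:frame}. A small $U$ determines $y$ up to translations and rotations about $e_3$. We write $s=s_U=b_3$ for the mean axial strain, and
\[
jU=(LU,v,\tau)\in\R^{13},\qquad \Psi_\mu(jU)=\Phi_\mu(H),\qquad |U|_\zeta=\|jU\|_{H^3(B_\zeta)}.
\]
The first two columns of $LU$ control $v$, by Poincar\'e's inequality. The mean of the third column is $b$, and its moment against $Rx$ determines $\tau$. Hence, on each cross-section, $LU$ controls $jU$, $b$, and $\partial_zv$ in $L^2(\Omega)$. The same argument shows that $H$ is small in $L^\infty$, or in $H^3(B_\zeta)$, if and only if $jU$ is. We denote by $X$ the Hilbert space of triples with norm $\|U\|=\|LU\|_{L^2(B)}$.

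\begin{Lemma}\label{l:weak}
Let $\sup_\zeta|U|_\zeta$ be small. If
\begin{equation}\label{e:weak}
\int_B D\Psi_\mu(jU)\cdot jV=0\quad\text{for all compactly supported }V\in X,
\end{equation}
then $y$ solves \eqref{e:tw}. Conversely, every solitary wave satisfies \eqref{e:weak}.
\end{Lemma}

\begin{Proof}
By density, it suffices to consider $V$ with $jV$ continuous. Let $y^t$ correspond to $U+tV$ and agree with $y$ to the left of the support of $V$. Put $\dot y=\partial_ty^t|_{t=0}$ and $T=D\Phi_\mu(\nabla y-I)$. The integral in \eqref{e:weak} equals $\int_{z<z_1}T:\nabla\dot y$ for every large $z_1$. Since $U$ depends locally on $y$, every smooth, compactly supported $\dot y$ arises in this way. This proves the first claim.

For a solution of \eqref{e:tw}, the integral equals $\int_\Omega Te_3\cdot\dot y\,dx$ at $z=z_1$, and there $\dot y$ is a constant vector plus a constant multiple of $Ry$. The force $\int_\Omega Te_3\,dx$ is independent of $z$, so it vanishes for a solitary wave. We may therefore replace $\dot y$ by a multiple of the bounded function $R(y-\bar y)$ and let $z_1\to\infty$.
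\end{Proof}

We work in one of two classes. The \emph{general class} contains all $U$. If $\Omega$ is a disc and the material is isotropic, the \emph{axisymmetric class} consists of the $y$ that commute with all rotations and reflections of the cross-section. There $b=se_3$, $\tau=0$, and $v=v_re_r+v_3e_3$. Averaging over the group shows that a weak equation with symmetric data holds for all test functions if it holds for the symmetric ones. In \S\ref{s:res} and \S\ref{s:ex}, one of the two classes is fixed.

\subsection{Long waves and resonance}\label{s:res}

For complex triples independent of $z$, and for $k\in\R$, let
\[
L_kU=\nabla_xv+(b+\tau Rx+ikv)\otimes e_3,\qquad t_k(U,V)=\int_\Omega q\big(L_kU,\overline{L_kV}\big)\,dx .
\]
Elements of the kernel of $t_k$ are linear waves with wave number $k$ and speed $c_0=\sqrt{Y/\rho}$. Uniform extension $U_M=(e_3,0,Mx)$ has $L_0U_M=M$ and lies in the kernel of $t_0$. We call the rod \emph{non-resonant} if the following two conditions hold, with respect to the norms $\|L_kU\|_{L^2(\Omega)}$.
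\begin{enumerate}
\item[(N1)] The form $t_0$ is coercive on $\{s=0\}$, and
$\displaystyle\beta:=\min_{s_U=0}\int_\Omega q(Mx\otimes e_3+L_0U)\,dx\neq0$.
\item[(N2)] The form $t_k$ is invertible for $k\ne0$, with inverse bounded uniformly for $|k|\ge1$.
\end{enumerate}
Let $U_1$ be the minimizer in (N1), and $H_1=Mx\otimes e_3+L_0U_1$. Then $\int_\Omega q(H_1,L_0V)=0$ for all $V$: this holds by minimality if $s_V=0$, and trivially for $V=U_M$. It follows that
\begin{equation}\label{e:beta}
\int_\Omega q(H_1)=\int_\Omega q(H_1,Mx\otimes e_3)=\beta .
\end{equation}
It also follows that $zU_M+U_1$, for which $L(zU_M+U_1)=zM+H_1$, solves the linearization of \eqref{e:weak} at $U=0$, $\mu=0$. Substituting $U=U_M+ikU'$ with $s_{U'}=0$, we find for small $k$ that
\begin{equation}\label{e:m}
m(k):=\min\{t_k(U,U):s_U=1\}=\beta k^2+o(k^2).
\end{equation}
For isotropic materials, the minimizer in the cases considered below has $b=0$, $\tau=0$, and $\sym H_1=0$. This gives $\beta=(\sigma-Y)\nu^2\int_\Omega|x|^2\,dx$, which for $\sigma=0$ is Love's dispersion coefficient.

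\section{Solitary waves in non-resonant rods}\label{s:ex}

By \eqref{e:cubic} and \eqref{e:m}, a small and slowly varying strain $s(z)M$ should have energy density $\frac12\beta s'^2+\frac12\mu s^2+\frac16\gamma s^3$. The Euler--Lagrange equation $\beta s''=\mu s+\frac12\gamma s^2$ has a localized solution when $\mu\beta>0$, namely
\begin{equation}\label{e:kdv}
S_*(z)=-\frac{3\mu}{\gamma}\Sigma_0(\ep z),\qquad \Sigma_0(Z)=\sech^2(Z/2),\qquad\ep=\sqrt{\mu/\beta}.
\end{equation}

\subsection{Statement of the existence theorem}

\begin{Theorem}\label{t:main}
Let the rod be non-resonant. There are $\delta_*,\mu_*,C>0$ such that the following holds for $|\mu|\le\mu_*$, among solitary waves in the given class with $\sup_\zeta\|H\|_{H^3(B_\zeta)}\le\delta_*$.

If $\mu\beta\le0$, there is no such wave. If $\mu\beta>0$, there is exactly one, up to shifts in $z$, translations, and rotations about the axis. After a shift, it satisfies
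\begin{equation}\label{e:asym}
\|H_*-S_*M\|_{H^3(B_\zeta)}+\|jU_*-S_*\,jU_M\|_{H^3(B_\zeta)}\le C\ep^3e^{-\ep|\zeta|/2},\qquad\zeta\in\R .
\end{equation}
\end{Theorem}

The proof has three steps. We invert the linearization in spaces of growing functions, reduce to a planar differential equation, and analyze that equation with the help of a first integral.

Fix a smooth, even $\phi\ge0$ with support in $[-\frac12,\frac12]$ and $\int\phi=1$, and let $S=S_U=\phi*s_U$. Let $\cX_\eta$ be the space of triples, and $\cY_\eta$ the space of $\R^{13}$-valued functions, for which the norms
\[
\|U\|_\eta=\sup_\zeta e^{-\eta|\zeta|}|U|_\zeta,\qquad \|f\|_\eta=\sup_\zeta e^{-\eta|\zeta|}\|f\|_{H^3(B_\zeta)}
\]
are finite. For $a=(a_0,a_1)\in\R^2$, we set $\mathcal Za=a_0U_M+a_1(zU_M+U_1)$.

\begin{Lemma}\label{l:lin}
There is $\eta_0>0$ such that, for $0<\eta\le\eta_0$, $f\in\cY_\eta$, and $a\in\R^2$, the problem
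\begin{equation}\label{e:lin}
\int_Bq(LU,LV)+\int_Bf\cdot jV=0\quad\text{for all compactly supported }V,\qquad (S,S')(0)=a,
\end{equation}
has a unique solution $U=\mathcal Za+\mathcal Gf$ in $\cX_\eta$. The operator $\mathcal G:\cY_\eta\to\cX_\eta$ is bounded. Moreover, $S''(0)=\Lambda f$ for a bounded functional $\Lambda$, and $\Lambda f=\beta^{-1}\int_\Omega f\cdot jU_M\,dx$ if $f$ is independent of $z$.
\end{Lemma}

\begin{Proof}
We allow complex values; real data have real solutions by uniqueness. In the axisymmetric class, we first replace $f$ by its average over the group.

\emph{Step 1: an invertible modification.} Let $\fa(U,V)=\int_Bq(LU,\overline{LV})+i\int_\R S_U\overline{S_V}$. Its symbol is $\fa_k(U,V)=t_k(U,V)+i\hat\phi(k)^2s_U\overline{s_V}$. This form is a compact perturbation of the coercive form $t_0+s_U\overline{s_V}$, so it is Fredholm of index zero. If $\fa_k(U,\cdot)=0$, then the imaginary part of $\fa_k(U,U)$ gives $\hat\phi(k)s_U=0$, and hence $t_k(U,\cdot)=0$. By (N1) and (N2), $U=0$. Since $\hat\phi(k)\to0$ as $|k|\to\infty$, (N2) shows that the inverses are uniformly bounded. By Plancherel's theorem, $\fa$ is invertible on $X$.

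\emph{Step 2: weights and regularity.} Let $\omega=\sech(\eta_1(z-\zeta))$ with $0<\eta_1<1$. Suppose that $\fa(U,V)=\int f\cdot\overline{jV}$ for all compactly supported $V$, and that $\omega U\in X$. We have
\[
\fa(\omega U,V)=\fa(U,\omega V)+\cO(\eta_1)\|\omega U\|\,\|V\|.
\]
For $\eta_1$ small, this gives $\|\omega U\|\le C\|\omega f\|_{L^2}$. Difference quotients give the corresponding bounds for $\partial_z^nU$, $n\le3$.

Test functions of the form $(0,0,\tilde v)$ show that $v(\cdot,z)$ solves a Neumann problem on $\Omega$ for the form $\int_\Omega q(\nabla_xv,\nabla_x\tilde v)$. This form is coercive under the constraints, by \eqref{e:H1} and Korn's inequality. For $l\ge1$ and $n+l\le3$, elliptic regularity therefore bounds $\partial_z^nv$ in $H^{l+1}(\Omega)$ in terms of derivatives of $f,b,\tau$ up to order three, of $\partial_z^{n+1}v$ in $H^l(\Omega)$, and of $\partial_z^{n+2}v$ in $H^{l-1}(\Omega)$. Induction on $l$ gives
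\[
|U|_\zeta\le C\|\omega f\|_{H^3(B)} .
\]
Truncating $f$ and passing to the limit, we obtain a unique, bounded solution operator $K:\cY_\eta\to\cX_\eta$ for $0\le\eta<\eta_1$. It commutes with shifts. For compactly supported $f$, the solution $Kf$ decays like $e^{-\eta_1|z|}$.

\emph{Step 3: a scalar convolution equation.} Let $U^\kappa$ be the decaying solution of $\fa(U^\kappa,V)=i\overline{S_V(0)}$, and put $\kappa=S_{U^\kappa}$. The first equation in \eqref{e:lin} is equivalent to $U=S*U^\kappa-Kf$ together with
\begin{equation}\label{e:conv}
S-\kappa*S=g,\qquad g=-S_{Kf}.
\end{equation}
The kernel $\kappa$ and its derivatives decay exponentially, and each derivative of $g$ is bounded by $Ce^{\eta|z|}\|f\|_\eta$.

The Fourier transform $\hat U$ of $U^\kappa$ satisfies $\fa_k(\hat U,V)=i\hat\phi\,\overline{s_V}$, and $\hat\kappa=\hat\phi\,s_{\hat U}$. If $\hat\kappa(k)=1$, then $\hat U\neq0$ and $t_k(\hat U,\cdot)=0$, so that $k=0$. For small $k$, the minimizer $U^k$ in \eqref{e:m} satisfies $t_k(U^k,V)=m(k)\overline{s_V}$. Hence $\hat U=i\hat\phi\,U^k/(m+i\hat\phi^2)$, and
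\[
1-\hat\kappa=\frac{m}{m+i\hat\phi^2}=-i\beta k^2+o(k^2).
\]
Thus $d(k)=(1+k^2)(1-\hat\kappa(k))/k^2$ is analytic and has no zeros in a strip around $\R$. It satisfies $d=1+\cO(k^{-2})$ at infinity and $d(0)=-i\beta$. Both $d-1$ and $1/d-1$ are therefore Fourier transforms of exponentially decaying functions. For $\eta_0$ below their rate of decay, \eqref{e:conv} is equivalent to
\[
-S''=d(-i\partial_z)^{-1}(1-\partial_z^2)g .
\]
Integrating twice from $z=0$ gives existence, uniqueness, and the bounds. For $f=0$, the solution is $\mathcal Za$, by \S\ref{s:res}. If $f$ is independent of $z$, then so is $Kf$. Testing with $U_M$ gives $g=i\int_\Omega f\cdot jU_M$, and so $S''=-g/d(0)$ has the stated value.
\end{Proof}

\subsection{The center manifold}

Equation \eqref{e:weak} is \eqref{e:lin} with $f=n_\mu(jU)$, where $n_\mu=D\Psi_\mu-D^2\Psi_0(0)$ satisfies $n_\mu(0)=0$ and $Dn_\mu(\xi)=\cO(|\mu|+|\xi|)$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We truncate the nonlinearity by setting
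\[
\mathcal N(U)=n_\mu(\Theta U),\qquad \Theta U=\int_\R\phi(\cdot-\zeta)\,\chi(|U|_\zeta/\delta)\,jU\,d\zeta .
\]
On a Hilbert space, the map $\xi\mapsto\chi(\|\xi\|/\delta)\xi$ is bounded by $C\delta$ and is Lipschitz uniformly in $\delta$. Hence $\|\Theta U\|_{H^3(B_\zeta)}\le C\delta$ and $\|\Theta U-\Theta\tilde U\|_{H^3(B_\zeta)}\le C\sup_{|\zeta'-\zeta|\le2}|U-\tilde U|_{\zeta'}$. Since $H^3(B_\zeta)$ is an algebra, we obtain for $0<\eta,\eta'\le\eta_0$ that
\begin{align}
\|\mathcal N(U)-\mathcal N(\tilde U)\|_\eta&\le C(|\mu|+\delta)\|U-\tilde U\|_\eta,\label{e:lip1}\\
\|\mathcal N(U)-\mathcal N(\tilde U)\|_{\eta+\eta'}&\le C(|\mu|+\|U\|_\eta+\|\tilde U\|_\eta)\|U-\tilde U\|_{\eta'}.\label{e:lip2}
\end{align}
The map $\mathcal N$ commutes with shifts. It agrees with $n_\mu(jU)$ on $B_\zeta$ if $|U|_{\zeta'}\le\delta$ for $|\zeta'-\zeta|\le2$. We fix $\eta=\eta_0/3$ and abbreviate $h=|\mu|+|a|$.

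\begin{Proposition}\label{p:cm}
Fix $\delta$ small and let $|\mu|$ be small. For each $a\in\R^2$, problem \eqref{e:lin} with $f=\mathcal N(U)$ has a unique solution $U(a)\in\cX_\eta$. It satisfies $U(0)=0$, $\|U(a)\|_\eta\le C|a|$, and
\begin{equation}\label{e:cm}
\|U(a)-U(\tilde a)-\mathcal Z(a-\tilde a)\|_{2\eta}\le C(|\mu|+|a|+|\tilde a|)\,|a-\tilde a|.
\end{equation}
With $a(z)=(S,S')(z)$, we have $U(a)(\cdot+z)=U(a(z))$. The function $S$ solves $S''=\cF(S,S')$, where $\cF$ is Lipschitz and, for small $a$,
\begin{equation}\label{e:F}
\beta\cF(a)=\mu a_0+\tfrac12\gamma a_0^2+\cO(h|a_1|+h^2|a|).
\end{equation}
\end{Proposition}

\begin{Proof}
By \eqref{e:lip1}, the map $U\mapsto\mathcal Za+\mathcal G\mathcal N(U)$ is a contraction on $\cX_\eta$. Its fixed point is Lipschitz in $a$, and \eqref{e:cm} follows from \eqref{e:lip2}. Shifts of solutions are solutions, so uniqueness gives the formula for $U(a)(\cdot+z)$. It also gives the differential equation, with $\cF(a)=\Lambda\mathcal N(U(a))$.

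By \eqref{e:cm}, $\|U(a)-a_0U_M\|_{2\eta}\le C(|a_1|+h|a|)$. By \eqref{e:lip2} with $\eta'=2\eta$, we may therefore replace $U(a)$ by $a_0U_M$ in $\cF$, at the cost of the error in \eqref{e:F}. Finally, Lemma \ref{l:lin} shows that $\beta\Lambda n_\mu(a_0jU_M)$ is the derivative of \eqref{e:cubic} at $t=a_0$.
\end{Proof}

In particular, $|U(a)|_\zeta\le C|a(\zeta)|$. So there is $\delta_1>0$ such that $U(a)$ solves the untruncated equation on $B_\zeta$ whenever $|a(\zeta)|\le\delta_1$.

\subsection{The first integral and the homoclinic orbit}

Testing \eqref{e:weak} with $V=\psi(z)\partial_zU$, for compactly supported $\psi$, shows that
\[
\cI=\int_\Omega\big(D\Phi_\mu(H)e_3\cdot\partial_zv-\Phi_\mu(H)\big)\,dx
\]
is independent of $z$. Let $\cI(a)$ be its value for $U(a)$ at $z=0$. Then $\cI(a(z))$ is constant on every interval on which $|a(z)|\le\delta_1$. By \eqref{e:cm}, at $z=0$,
\[
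H=a_0M+a_1H_1+r_1(a),\qquad\partial_zv=a_1Mx+r_2(a),
\]
where the $r_i$ are of size $\cO(h|a|)$ in $L^\infty(\Omega)$ and have Lipschitz constants $\cO(h)$. Since $q(M,\cdot)=0$, equations \eqref{e:cubic} and \eqref{e:beta} give
\begin{equation}\label{e:I}
\cI(a)=\tfrac12\beta a_1^2-\tfrac12\mu a_0^2-\tfrac16\gamma a_0^3+\cO(h|a||a_1|+h^2|a|^2).
\end{equation}
On the line $a_1=0$, the remainder consists of terms of the types $r_ir_j$, $\mu a_0r_i$, $a_0^2r_i$, and $a_0^4$, and of higher-order terms. Its Lipschitz constant there is $\cO(h^2|a_0|)$.

\begin{Proof}[of Theorem \ref{t:main}]
We first find the zeros of $\cI(\cdot,0)$ with $0<|a_0|\le\delta_1$. They satisfy $|3\mu+\gamma a_0|\le Ch^2$. After decreasing $\delta_1$ and $|\mu|$, there are none for $\mu=0$, and otherwise they obey $a_0=-3\mu/\gamma+\cO(\mu^2)$. In this range, the cubic polynomial in \eqref{e:I} has slope $-3\mu^2/(2\gamma)+\cO(\mu^3)$, whereas the remainder is $\cO(\mu^4)$ and has Lipschitz constant $\cO(|\mu|^3)$. So for $\mu\neq0$ there is exactly one zero $a_*$. By \eqref{e:F},
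\begin{equation}\label{e:sign}
a_*\cF(a_*,0)=-\frac{9\mu^3}{2\gamma^2\beta}\,(1+\cO(\mu)).
\end{equation}

\emph{Uniqueness and nonexistence.} Let $\delta_*$ be small. By Lemma \ref{l:weak}, a solitary wave of size at most $\delta_*$ is of the form $U(a)$, with $|a(z)|\le\delta_1$ for all $z$. Since it decays, $\cI=0$. Since $U(0)=0$, the function $S$ is not identically zero. Shift a maximum of $|S|$ to $z=0$. Then $\mu\neq0$ and $a=(a_*,0)$, which proves uniqueness. At this maximum $SS''\le0$, so \eqref{e:sign} forces $\mu\beta>0$.

\emph{Existence.} Let $\mu\beta>0$ and $a=(a_*,0)$, and write $S(z)=-(3\mu/\gamma)\Sigma(\ep z)$. As long as $|\Sigma|+|\Sigma'|\le3$, equation \eqref{e:F} and the identity $\cI=0$ become
\[
\Sigma''=\Sigma-\tfrac32\Sigma^2+\cO(\ep),\qquad \Sigma'^2=\Sigma^2(1-\Sigma)+\cO(\ep)(\Sigma^2+\Sigma'^2),
\]
with $\Sigma(0)=1+\cO(\ep^2)$ and $\Sigma'(0)=0$. By the first equation, $\Sigma=\Sigma_0+\cO(\ep)$ in $C^1([-1,1])$. For $Z\ge1$, and as long as $0<\Sigma<\Sigma_0(\frac12)$ and $|\Sigma'|<1$, the second equation gives
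\[
\Sigma'=-\Sigma\sqrt{1-\Sigma}\,(1+\cO(\ep)).
\]
This equation keeps $\Sigma$ positive and decreasing, with $|\Sigma'|<1$. It therefore holds for all $Z\ge1$, and $\Sigma(Z)=\Sigma_0(Z+\cO(\ep Z))$. The same argument applies for $Z\le-1$. Hence
\[
|\Sigma-\Sigma_0|\le C\ep e^{-|Z|/2},\qquad|\Sigma|+|\Sigma'|\le Ce^{-|Z|/2}.
\]
In particular, the truncation is never active, and $U_*=U(a_*,0)$ is a solitary wave by Lemma \ref{l:weak}. Estimate \eqref{e:asym} follows from $|U_*-S(\zeta)U_M|_\zeta\le C(|S'(\zeta)|+\ep^2|a(\zeta)|)$, which is a consequence of \eqref{e:cm}.
\end{Proof}

\section{Stretched rods}\label{s:str}

The inequality $Y<\sigma$ says that long longitudinal waves are slower than the transverse waves of a string under the same tension. In terms of the force $P$ at a stretch $\lambda$ from the natural state, it reads $P'(\lambda)<P(\lambda)/\lambda$.

\begin{Theorem}\label{t:str}
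Suppose that $Y<\sigma$ and that the block $(N_{\alpha\beta})$ is not zero. Then, for every cross-section $\Omega$, the rod is non-resonant in the general class, with $\beta>0$. It therefore carries a unique small solitary wave for each speed slightly below $c_0$, and none for speeds equal to or slightly above $c_0$.
\end{Theorem}

The condition on $N$ only says that the cross-section deforms when the stretch changes. Under these hypotheses, \eqref{e:q} shows that $q\ge0$, with kernel spanned by $M$ and $R$. The theorem rests on a Korn-type inequality for this degenerate form.

\begin{Lemma}\label{l:korn}
There is $C$ such that, for every $U$ with $LU\in L^2(B_\zeta)$, there is a constant $d$ with
\[
\|LU-dM\|_{L^2(B_\zeta)}^2\le C\int_{B_\zeta}q(LU).
\]
\end{Lemma}

\begin{Proof}
Denote the integral by $e^2$. Put $\theta=\int_\zeta^z\tau$ and $u=\int_\zeta^zb+\theta Rx+v$, so that $\nabla u=LU+\theta R$ and $q(\nabla u)=q(LU)$. Let $E=\sym\nabla u$ and $g=\partial_zu_3$. By \eqref{e:H1} and \eqref{e:q}, both $\partial_zu_\alpha$ and $E-gN$ are $\cO(e)$ in $L^2(B_\zeta)$. Hence, in $H^{-1}(B_\zeta)$,
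\begin{align*}
N_{\alpha\beta}\,\partial_zg&=\tfrac12(\partial_\alpha\partial_zu_\beta+\partial_\beta\partial_zu_\alpha)+\cO(e)=\cO(e),\\
\partial_\alpha g&=\partial_z(2E_{\alpha3}-\partial_zu_\alpha)=2N_{\alpha3}\,\partial_zg+\cO(e).
\end{align*}
Since $(N_{\alpha\beta})\ne0$, we find $\|\nabla g\|_{H^{-1}}\le Ce$. On a bounded Lipschitz domain, Ne\v cas's inequality states that $\|g-d\|_{L^2}\le C\|\nabla g\|_{H^{-1}}$, where $d$ is the mean of $g$; see \cite{Cia}. Thus $E=dN+\cO(e)$ in $L^2$.

By Korn's inequality, $\nabla u-dM$ is within $\cO(e)$ of a constant skew matrix. The bound on $\partial_zu_\alpha$ allows us to take this matrix to be $d'R$ for some $d'\in\R$. So $LU=dM+(d'-\theta)R+\cO(e)$. By Poincar\'e's inequality on the cross-sections, $v=dMx+(d'-\theta)Rx+\cO(e)$ in $L^2(B_\zeta)$. Both $v$ and $Mx$ are orthogonal to $Rx$ on each cross-section, and hence $d'-\theta=\cO(e)$ in $L^2$.
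\end{Proof}

\begin{Proof}[of Theorem \ref{t:str}]
The lemma extends to complex triples. Apply it to $e^{ikz}U$, with $U$ independent of $z$. The distance of $e^{ikz}$ from the constants in $L^2(-1,1)$ is at least $C^{-1}\min(|k|,1)$. So
\[
t_k(U,U)\ge C^{-1}\min(k^2,1)\,\|L_kU\|^2_{L^2(\Omega)},
\]
which is (N2). For $k=0$ and $s_U=0$, the mean of the $(3,3)$ entry of $L_0U-dM$ is $-d$. Thus $|d|^2\le Ct_0(U,U)$, and $t_0$ is coercive on $\{s=0\}$. Finally, the lemma applied to $zU_M+U_1$ gives $\|zM\|_{L^2(B_0)}^2\le C\beta$, so that $\beta>0$.
\end{Proof}

\paragraph{Examples.} Consider an isotropic energy $\hat W(\lambda_1,\lambda_2,\lambda_3)$ at principal stretches $(l,l,\lambda)$, with $\hat W_1=\hat W_2=0$, $P=\hat W_3>0$, and $\lambda>l$. By the standard formulas for the moduli \cite[Ch.~6]{Ogd}, the shear modulus associated with $E_{\alpha3}$ is a positive multiple of $P/(\lambda^2-l^2)$, and \eqref{e:H1} reduces to $\hat W_{11}>|\hat W_{12}|$.

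For the Blatz--Ko energy $\hat W=\frac12\sum\lambda_i^{-2}+\lambda_1\lambda_2\lambda_3$, we find $l=\lambda^{-1/4}$, $\hat W_{11}=3\lambda$, $\hat W_{12}=\lambda$, and $P=\lambda^{-1/2}-\lambda^{-3}$. All hypotheses hold for $8/3<\lambda^{5/2}<6$, that is, for stretches between about $1.48$ and $2.05$.

For the incompressible Mooney--Rivlin material with $C_1,C_2>0$, the force is $P=2(C_1+C_2/\lambda)(\lambda-\lambda^{-2})$. Here $P'>0>P''$, and $\lambda P'<P$ if and only if $C_2(\lambda^3-4)>3C_1\lambda$, which holds at all large stretches. The usual compressible version evaluates this energy on the volume-preserving part of $F$ and adds $\frac12\mathsf K(\det F-1)^2$. As $\mathsf K\to\infty$, its force converges to $P$ with derivatives, $\nu\to\frac12$, $\hat W_{11}+\hat W_{12}\to\infty$, and $\hat W_{11}-\hat W_{12}$ has a positive limit. Theorem \ref{t:str} therefore applies at each such stretch, for all large $\mathsf K$.

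\section{Stability in stretched rods}\label{s:stab}

For a motion $y$, let $H(t)$ be the strain and $p=e^{-\theta R}y_t$ the velocity in the moving frame. The solitary wave has $p=-cH_*e_3$, and we measure the distance to its orbit by
\[
\mathrm{dist}(H,p)=\inf_{\xi\in\R}\Big(\|H-H_*(\cdot-\xi)\|_{L^2(B)}+\|p+cH_*(\cdot-\xi)e_3\|_{L^2(B)}\Big).
\]

\begin{Theorem}\label{t:stab}
Assume the hypotheses of Theorem \ref{t:str}. There is $\delta_0>0$, and for each small $\mu>0$ there are $C_\mu,d_\mu>0$, with the following property. Let $y$ be a $C^2$ solution of \eqref{e:el} for $0\le t<T\le\infty$. Suppose that $t\mapsto(H,p)$ is continuous into $L^2(B)\times L^2(B)$, that $|H|\le\delta_0$, and that $\mathrm{dist}(H(0),p(0))\le d_\mu$. Then
\[
\mathrm{dist}(H(t),p(t))\le C_\mu\,\mathrm{dist}(H(0),p(0)),\qquad0\le t<T .
\]
\end{Theorem}

The threshold $\delta_0$ does not depend on the amplitude of the wave, and no bound on higher derivatives is required. The proof uses the energy and the momentum,
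\[
\cE=\int_B\tfrac12\rho|p|^2+\Phi_Y(H),\qquad\cP=-\rho\int_Bp\cdot He_3 .
\]
Multiplying \eqref{e:el} by $y_t$ and by $\partial_zy-e_3$ gives local conservation laws for the two densities. The fluxes are $\cO(|H|^2+|p|^2)$ and have no normal component on $\partial B$. So $\cE$ and $\cP$ are conserved. With $\pi=p+cHe_3$, we have
\[
\cL:=\cE-c\cP=\tfrac12\rho\|\pi\|^2+J(U),\qquad J(U)=\int_B\Psi_\mu(jU).
\]
A star denotes values at the solitary wave. Constants without a subscript are independent of $\mu$.

\begin{Proposition}\label{p:lyap}
If $\delta_0$ and $\mu$ are small, $|H|\le\delta_0$, and $\mathrm{dist}(H,p)$ is small depending on $\mu$, then
\[
\mathrm{dist}(H,p)^2\le C_\mu\big(\cL-\cL_*+(\cP-\cP_*)^2\big).
\]
\end{Proposition}

\begin{Proof}
Let $\psi_1,\psi_2$ be the $L^2$-normalized multiples of $\Sigma_0(\ep z)$ and $\Sigma_0'(\ep z)$. Put $V=U-U_*$ and $\cQ=\int_Bq(LV)$. Since $jU$ and $jU_*$ are uniformly small, $\|V\|$ is equivalent to $\|H-H_*\|_{L^2}$. By \eqref{e:asym}, $\langle s_*',\psi_2\rangle\neq0$. By the intermediate value theorem, we can therefore shift $(H,p)$ so that
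\[
\langle s_V,\psi_2\rangle=0,\qquad C^{-1}\mathrm{dist}(H,p)\le\|V\|+\|\pi\|\le C_\mu\,\mathrm{dist}(H,p).
\]

\emph{Step 1: the cubic remainder.} The constant $d$ in Lemma \ref{l:korn} approximates $s_V$ in $L^2(\zeta-1,\zeta+1)$. Hence it approximates $S_V$ in $C^1([\zeta-\frac12,\zeta+\frac12])$. Integrating over $\zeta$, we obtain
\begin{equation}\label{e:split}
\|jV-S_V\,jU_M\|_{L^2}^2+\|S_V'\|_{L^2}^2\le C\cQ .
\end{equation}
The function $jV-S_V\,jU_M$ is bounded by $C\delta_0$, and $\|S_V\|_{L^\infty}\le C\|V\|$. Thus $\int|jV|^3\le C(\|V\|^3+\delta_0\cQ)$. Since $U_*$ satisfies \eqref{e:weak},
\begin{equation}\label{e:taylor}
J(U)-J(U_*)\ge\tfrac12J''(U_*)(V,V)-C(\|V\|^3+\delta_0\cQ).
\end{equation}

\emph{Step 2: the second variation.} The quadratic form of $-\partial_Z^2+1-3\Sigma_0$ is coercive in $H^1(\R)$ on the $L^2$-orthogonal complement of $\Sigma_0$ and $\Sigma_0'$; see \cite{Ben,Bon,Wei}. Hence there is $\vartheta<1$ such that, for all $g\in H^1(\R)$,
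\begin{equation}\label{e:BB}
\int\vartheta g'^2+(1-3\Sigma_0)g^2\ge C^{-1}\|g\|^2-C\big(\langle g,\Sigma_0\rangle^2+\langle g,\Sigma_0'\rangle^2\big).
\end{equation}
By \eqref{e:m}, we can fix $k_0>0$ so that $m(k)\ge\frac12(1+\vartheta)\beta k^2$ for $|k|\le k_0$. Let $A$ be the part of $s_V$ with frequencies $|k|\le k_0$. Plancherel's theorem and $t_k\ge0$ give
\[
\cQ\ge\vartheta\beta\|A'\|^2+\frac{1-\vartheta}{1+\vartheta}\,\cQ .
\]
By \eqref{e:split}, we have $\|s_V-A\|^2+\|jV-A\,jU_M\|^2\le C\cQ$.

Now expand $D^2\Psi_\mu(jU_*)$ using \eqref{e:asym}. By \eqref{e:cubic}, $D^3\Psi_0(0)(jU_M,jU_M,jU_M)=\gamma$. The terms that involve $jV-A\,jU_M$ are bounded by $C\ep^2(\|A\|\cQ^{1/2}+\cQ)$. Thus
\[
J''(U_*)(V,V)\ge\cQ+\int(\mu+\gamma S_*)A^2\,dz-C\big(\ep^3\|A\|^2+\ep\cQ\big).
\]
Here $\mu+\gamma S_*=\beta\ep^2(1-3\Sigma_0(\ep z))$. We rescale \eqref{e:BB} and use $\|V\|^2\le C(\|A\|^2+\cQ)$, together with $\langle s_V,\psi_2\rangle=0$. For small $\ep$, this gives
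\begin{equation}\label{e:hess}
J''(U_*)(V,V)\ge C^{-1}\big(\cQ+\ep^2\|V\|^2\big)-C\ep^2\langle s_V,\psi_1\rangle^2 .
\end{equation}

\emph{Step 3: the momentum.} We have $\cP=\rho c\|He_3\|^2-\rho\langle\pi,He_3\rangle$. By \eqref{e:asym}, $H_*e_3$ is a nonzero multiple of $\psi_1e_3+\cO_{L^2}(\ep)$. Since $|c|\ge c_0/2$, expanding $\cP-\cP_*$ gives
\[
|\langle s_V,\psi_1\rangle|\le C(\ep\|V\|+\|\pi\|)+C_\mu\big(|\cP-\cP_*|+\|V\|^2+\|\pi\|^2\big).
\]
We insert this into \eqref{e:hess} and \eqref{e:taylor}, and add $\frac12\rho\|\pi\|^2$. For $\ep$ and $\delta_0$ small, the terms $\ep^4\|V\|^2$, $\ep^2\|\pi\|^2$, and $\delta_0\cQ$ are absorbed, and
\[
\cL-\cL_*\ge C^{-1}\big(\ep^2\|V\|^2+\|\pi\|^2\big)-C_\mu\big((\cP-\cP_*)^2+(\|V\|+\|\pi\|)^3\big).
\]
The cubic term is absorbed when $\mathrm{dist}(H,p)$ is small.
\end{Proof}

\begin{Proof}[of Theorem \ref{t:stab}]
The solitary wave is a critical point of $\cL$, and $|H|\le\delta_0$. So, at $t=0$, the quantity $\cL-\cL_*+(\cP-\cP_*)^2$ is at most $C\,\mathrm{dist}(H(0),p(0))^2$. This quantity is conserved and the distance is continuous in $t$. Proposition \ref{p:lyap} therefore applies on all of $[0,T)$ if $d_\mu$ is small.
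\end{Proof}

\section{Unstressed circular rods}\label{s:aux}

We turn to the classical setting of \cite{NS,OS,Sam}: a circular rod of isotropic material in its natural state. Let $G>0$ be the shear modulus and $\nu\in(-1,\frac12)$ Poisson's ratio. Then $\sigma=0$ and $Y=2(1+\nu)G$, and \eqref{e:H1} holds. The coefficient $\gamma$ is the usual nonlinearity modulus, denoted $\beta_1$ in \cite{GKS}.

\begin{Theorem}\label{t:aux}
If $1-\sqrt3<\nu<-\frac12$, the rod is non-resonant in the axisymmetric class, with $\beta<0$. It therefore carries a unique small axisymmetric solitary wave for each speed slightly above $c_0$, and none for speeds equal to or slightly below $c_0$. If $\nu<1-\sqrt3$, or if $\nu>-\frac12$ and $\nu\neq0$, then $t_k$ has a kernel for some $k>0$.
\end{Theorem}

\begin{Proof}
For axisymmetric $U$ with $s=0$, we have $L_0U=\nabla_xv$. So $t_0$ is coercive on $\{s=0\}$, by Korn's inequality. The minimizer in (N1) has $v=\frac\nu2|x|^2e_3+\text{const}$, and $\beta=-Y\nu^2\int_\Omega|x|^2\,dx$.

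Condition (N2) is unaffected by scaling, so let $\Omega$ be the unit disc. By conjugation, we may take $k>0$. Put $u=v+b/(ik)$, so that $L_kU=\nabla_ku$, where $\nabla_k=(\nabla_x,ik)$. With $\ell=2G\nu/(1-2\nu)$,
\[
t_k(u,u)=\int_\Omega\ell\,|\nabla_k\cdot u|^2+2G|\sym\nabla_ku|^2-Yk^2|u|^2 .
\]
Define $\alpha_1,\alpha_2$ by
\[
\alpha_1^2=1-\frac{Y}{\ell+2G}=\frac{2\nu^2}{1-\nu},\qquad\alpha_2^2=1-\frac YG=-1-2\nu .
\]
Suppose first that $\nu<-\frac12$, so that we may take $0<\alpha_2<\alpha_1<1$. For $u\in H_0^1(\Omega)$, integration by parts and $\ell+G>0$ give $t_k(u,u)\ge(G-Y)\|\nabla_ku\|^2$. Every axisymmetric $u$ therefore splits uniquely as $u=u^0+u^1$, with $u^0\in H^1_0$ and $t_k(u^1,\cdot)=0$ on $H^1_0$. This gives
\begin{equation}\label{e:dtn}
t_k(u,\tilde u)=t_k(u^0,\tilde u^0)+2\pi\,D(k)u(1)\cdot\overline{\tilde u(1)} .
\end{equation}
Here $u(1)=(u_r,u_3)|_{r=1}$, and the $2\times2$ matrix $D(k)$ maps boundary displacements to tractions. For $k\ge1$, we have
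\[
\|\nabla_ku\|^2\simeq\|\nabla_ku^0\|^2+k|u(1)|^2 .
\]
This follows from the trace inequality, and from comparing $u^1$ with an extension of $u(1)$ that is supported in a layer of width $1/(2k)$. By \eqref{e:dtn}, (N2) holds if $D(k)$ is invertible for all $k>0$ and $D(k)/k$ has an invertible limit as $k\to\infty$.

The functions $u^1$ are spanned by the pressure wave and the shear wave,
\[
(u_r,u_3)=\big(\alpha_1I_1(\alpha_1kr),\,iI_0(\alpha_1kr)\big),\qquad(u_r,u_3)=\big(I_1(\alpha_2kr),\,i\alpha_2I_0(\alpha_2kr)\big).
\]
Normalize both by $u_r(1)=1$, and put $\Gamma(t)=tI_0(t)/I_1(t)$ and $\Gamma_j=\Gamma(\alpha_jk)$. Their boundary displacements and tractions are the columns of
\[
\begin{pmatrix}1&1\\ i\Gamma_1/(\alpha_1^2k)&i\Gamma_2/k\end{pmatrix}
\qquad\text{and}\qquad
G\begin{pmatrix}-2\nu\Gamma_1/\alpha_1^2-2&2\Gamma_2-2\\2ik&-2i\nu k\end{pmatrix}.
\]
The first matrix is invertible, by uniqueness for the Dirichlet problem. Since $\Gamma(t)/t\to1$ and $\alpha_1\alpha_2<1$, it has an invertible limit. The second matrix, divided by $k$, also converges. Its determinant is $2iG^2k^2\Delta(k)$, where
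\[
k\Delta(k)=(1-\nu)(\Gamma_1-2)-2(\Gamma_2-2).
\]
Thus $\Delta=0$ is the Pochhammer--Chree relation at the speed $c_0$. With $\varrho=I_2/I_1$ we have $\Gamma(t)-2=t\varrho(t)$, and so
\[
\Delta(k)=(1-\nu)\alpha_1\,\varrho(\alpha_1k)-2\alpha_2\,\varrho(\alpha_2k).
\]
The function $\varrho$ increases from $0$ to $1$. Indeed, $\varrho'=1-3\varrho/t-\varrho^2$ and $\varrho'(0)=\frac14$, and at a first critical point we would have $\varrho''=3\varrho/t^2>0$. Moreover,
\[
(1-\nu)^2\alpha_1^2-4\alpha_2^2=2(1+\nu)\big(3-(1-\nu)^2\big).
\]
If $\nu>1-\sqrt3$, this is positive. Since $\alpha_1>\alpha_2$, we then have $\Delta(k)>0$ for all $0<k\le\infty$, which proves (N2).

If $\nu<1-\sqrt3$, then $\Delta(\infty)<0$, whereas $\Delta(k)\sim\frac12(1+\nu)^2k$ for small $k$. So $\Delta$ has a positive zero. If $\nu>-\frac12$ and $\nu\ne0$, the formula for the tractions holds with $\alpha_2$ imaginary. Since $\Gamma(it)=tJ_0(t)/J_1(t)$ runs from $+\infty$ to $-\infty$ between consecutive positive zeros of $J_1$, the function $\Delta$ has infinitely many zeros. In both cases, a nonzero combination of the two waves is free of traction.
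\end{Proof}

\section{Discussion}\label{s:dis}

Strain solitons are exact solutions of three-dimensional elasticity when the long-wave speed is isolated from the speeds of the other linear waves. We found two ways in which this occurs. In a stretched rod with $Y<\sigma$, the longitudinal wave is the slowest of all. Its energy then controls every other mode, and this gives stability as well as existence. In an unstressed circular rod with $1-\sqrt3<\nu<-\frac12$, the speed $c_0$ falls into the gap between the Rayleigh speed and the shear speed.

For unstressed rods with $\nu>0$, which include those used in experiments, Theorem \ref{t:aux} exhibits a resonance but does not exclude solitary waves. We expect that pulses then radiate at an exponentially small rate, and that exact small solitary waves do not exist for generic materials. We have not proved this.

Theorem \ref{t:stab} does not assert that perturbed solutions remain smooth, and short waves may well form shocks. It would be useful to extend the estimate to entropy solutions. The stability of the waves in Theorem \ref{t:aux} is also open, since the form $q$ is indefinite there. Further questions concern the continuation of either family to large amplitude, and the fronts that one expects near inflection points of the force--stretch curve, where $\gamma=0$.

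\end{document}
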